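\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Finpt}{\mathrm{Fin}_*}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Bialg}{\mathrm{Bialg}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
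\newcommand{\Bispan}{\mathcal{S}\mathrm{pan}_2^\times(\cC)}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\cut}{\mathrm{cut}}
\numberwithin{equation}{section}

\title{The universal Hall bialgebra via layered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Penney states that a double $2$-Segal object in an $\infty$-category with finite limits determines a lax bialgebra in the $(\infty,2)$-category of bispans. We give a short, direct proof.

A string of composable morphisms in the PROP for bialgebras is a layered graph. We attach to each such graph a single limit, whose terms are found by counting the paths into and out of each vertex. One lemma describes what happens to this limit when the graph is cut along a layer. It yields the coherence of the lax structure as well as associativity and coassociativity.
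\end{abstract}

\tableofcontents

\section{Introduction}

The associativity of a Hall algebra is already visible before one passes to functions or sheaves. By the work of Dyckerhoff--Kapranov \cite{DK} and G\'alvez-Carrillo--Kock--Tonks \cite{GKT}, it comes from the {\em $2$-Segal condition} on a simplicial space, which makes the space of $1$-simplices an algebra in spans.

Dyckerhoff \cite{D} gave a similar account of Green's theorem \cite{Green} on the compatibility of the Hall product and coproduct. For an abelian category, let $\cX_{p,q}$ be the space of $p$-step flags of $q$-step flags, so that $\cX_{2,2}$ parametrises $3\times 3$ grids of short exact sequences. Restricting a grid to its central cross or to its outer frame gives a span
\begin{equation}\label{Eq:Green}
 \cX_{2,1}\times_{\cX_{1,1}}\cX_{1,2}\longleftarrow \cX_{2,2}\longrightarrow \cX_{1,2}^2\times_{\cX_{1,1}^4}\cX_{2,1}^2
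\end{equation}
between the two sides of the bialgebra axiom. The main result of Penney's paper (\cite{P} Theorems 2 and 5.2) places this span in a fully coherent structure.

\begin{thmintro}\label{Thm:Main}
Let $\cX$ be a double $2$-Segal object in an $\infty$-category $\cC$ with finite limits. Then $\cX_{1,1}$ carries a canonical lax bialgebra structure in the $(\infty,2)$-category $\Bispan$ of bispans. For $n\geq 0$ its $n$-fold product and coproduct are the spans
\[
 \cX_{1,1}^n\leftarrow \cX_{n,1}\to\cX_{1,1}\qquad\text{and}\qquad \cX_{1,1}\leftarrow\cX_{1,n}\to\cX_{1,1}^n,
\]
and the $2$-morphism comparing the two sides of the bialgebra axiom is Eq.~\ref{Eq:Green}.
\end{thmintro}

Our purpose is to give a simpler proof. Strings of composable bialgebra operations are the same as graphs $G$ whose vertices are arranged in layers. Give each vertex a label in $\cX_{p,q}$, where $p$ counts the paths reaching it from the first layer and $q$ the paths leaving it for the last, and require the labels to match along edges. Let $B(G)\in\cC$ be the object of such labellings. A labelling of $G$ restricts to the two pieces obtained by cutting along a layer, and Lemma~\ref{Lem:Cut} says that the information lost in doing so is carried entirely by the vertices of that layer. It is therefore unchanged when operations on either side are composed, and this gives coherence. If $G$ is made only of products, or only of coproducts, nothing is lost, and this gives (co)associativity.

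The argument in \cite{P} is organised differently. For each simplex of an unstraightening it builds a master diagram and a cone functor into a free completion, both as normal oplax functors, and combines them by Kan extension. It relies on the companion paper \cite{P1} for a description of the unstraightening of $\Bispan$ and for associativity. We need none of these steps, and use only the definitions of \cite{P,P1}. That argument also passes through the assertion that the coherence holds for arbitrary bisimplicial objects. Remark~\ref{Rem:Needed} shows that its formulas are not coherent in that generality, which is why we use the $2$-Segal condition from the start.

Several ingredients come from earlier work. The bisimplices that enter $B(G)$ are those of Penney's master diagram. Proposition~\ref{Prop:Lax} is a many-object, symmetric monoidal analogue of the monad in bispans which Dyckerhoff--Kapranov attach to a $2$-Segal space (\cite{DK} 11), and its bookkeeping uses the necklaces of Dugger--Spivak \cite{DS}. Lemma~\ref{Lem:Wedge} is from \cite{GKT}. Since \cite{P} appeared, Stern \cite{Stern} and G\"odicke \cite{God} have identified algebras in spans with $2$-Segal objects, and G\"odicke--Ho--Stern \cite{GHS} have proved a universal property for functors into higher categories of spans. We do not use these results, and we know of no other proof of Theorem~\ref{Thm:Main}.

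\paragraph{Outline.} Section~\ref{Sec:Defs} recalls the terms appearing in Theorem~\ref{Thm:Main}. Section~\ref{Sec:B} defines $B$ and proves the cutting lemma. Section~\ref{Sec:Lax} turns $B$ into a lax functor by one explicit formula, and Section~\ref{Sec:End} concludes.

\paragraph{Notational conventions and preliminaries on limits.} Our $\infty$-categories are quasi-categories, and ordinary categories are identified with their nerves. We fix an $\infty$-category $\cC$ with finite limits. Non-empty finite linear orders are regarded as objects of $\Delta$, and $[i;j]$ denotes the interval $\{i,\dots,j\}$. A map in $\Delta$ is {\em active} if it preserves least and greatest elements, and {\em inert} if it is the inclusion of an interval. The wedge $[m]\vee[n]=[m+n]$ joins two orders end to end; the empty wedge is $[0]$. We use three standard facts.
\begin{itemize}
 \item[(L1)] Let $A$ be a category and $F:A^\op\to\cC$ a functor. Consider diagrams $D:P\to A$ on finite posets, a morphism $(P,D)\to(P',D')$ being a monotone map $f$ with a transformation $D\Rightarrow D'f$. Then $\lim_{P^\op}FD$ is a contravariant functor of $(P,D)$. Indeed, the triples $(P,D,p\in P)$ form an opfibration over the category of diagrams, and the right Kan extension of $FD(p)$ along its opposite is computed fibrewise.
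 \item[(L2)] If a finite poset is the union of two downward closed subsets, a limit over its opposite is the fibre product of the limits for the two subsets over the limit for their intersection (dual of \cite{HTT} 4.4.2.2).
 \item[(L3)] Pullback squares obey the pasting law, and a finite limit of pullback squares is a pullback square. In particular, those morphisms of $\Fun([1],\cC)$ which are pullback squares are closed under composition and base change.
\end{itemize}

\section{Lax bialgebras in bispans}\label{Sec:Defs}

The definitions in this section are those of (\cite{P} 2), with the PROP for bialgebras phrased in the language of graphs.

\subsection{Lax functors and the relative nerve}\label{Sec:Un}

Let $F$ be a strict functor from a category $I$ to quasi-categories. Its unstraightening $\Un(F)\to I$ is given by the relative nerve (\cite{HTT} 3.2.5.2). A $k$-simplex is a chain $i_0\to\dots\to i_k$ in $I$ with compatible maps $\Delta^K\to F(i_{\max K})$, one for each non-empty $K\subseteq[k]$. An edge is cocartesian exactly when its component $\Delta^1\to F(i_1)$ is an equivalence (\cite{HTT} 3.2.5.21).

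Hence, given a functor of categories $p:E\to I$, any family of simplicial maps
\begin{equation}\label{Eq:Family}
 \beta_e:E_{/e}\to F(pe),\qquad\text{strictly natural in } e\in E,
\end{equation}
defines a map $\beta:E\to\Un(F)$ over $I$. On a chain $e_0\to\dots\to e_k$, its $K$-component is $\beta_{e_{\max K}}$ applied to the subchain indexed by $K$. The image of $x\to e$ is cocartesian exactly when $\beta_e$ inverts $x\to e$, viewed as a morphism of $E_{/e}$.

Both of our symmetric monoidal $(\infty,2)$-categories are strict functors from $\Finpt\times\Delta^\op$ to quasi-categories. A {\em symmetric monoidal lax functor} $F\rightsquigarrow F'$ is a map $\Un(F)\to\Un(F')$ over $\Finpt\times\Delta^\op$ which preserves the cocartesian edges over $(f,\phi)$ whenever $\phi$ is inert. It is a {\em symmetric monoidal functor} if it preserves all cocartesian edges.

\subsection{The \texorpdfstring{$(\infty,2)$}{(oo,2)}-category of bispans}

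The twisted arrow category $\Tw(D)$ has the arrows of $D$ as objects, and a morphism from $x\to y$ to $x'\to y'$ for each factorisation $x\to x'\to y'\to y$. Thus $\Sigma^n=\Tw([n])$ is the poset of intervals in $[n]$ under reverse inclusion. Let $\Pi(S)$ be the poset of subsets of a finite set $S$.

We use Haugseng's $\Bispan$ \cite{H} in the form given in (\cite{P} 2.2). Its value at $(S_*,[n])$ is the quasi-category $\Sp_{S,n}$ whose $k$-simplices are the cartesian, vertically constant functors
\[
 \tau:\Pi(S)^\op\times\Sigma^n\times\Sigma^k\to\cC,
\]
and all structure maps are given by precomposition. {\em Vertically constant} means that each $\tau(U,[a;a],-)$ inverts all morphisms. {\em Cartesian} means right Kan extended from singletons and intervals of length at most one. This extension can be formed one variable at a time, so $\tau$ is cartesian provided that, in each variable with the other two fixed, the canonical maps
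\begin{equation}\label{Eq:Cart}
 \tau(U)\to\prod_{s\in U}\tau(\{s\}),\qquad \tau[a;c]\to\tau[a;b]\times_{\tau[b;b]}\tau[b;c]\quad(a\leq b\leq c)
\end{equation}
are equivalences. An edge of $\Sp_{S,n}$ is a span of diagrams, and is invertible if both of its legs are.

\subsection{Layered graphs and bialgebra objects}

A {\em graph of height $n$} is a system of finite sets $G_{ij}$, $0\leq i\leq j\leq n$, functorial in $[i;j]\in\Sigma^n$, with $G_{ik}\cong G_{ij}\times_{G_{jj}}G_{jk}$ for $i\leq j\leq k$, together with the orders below. We call $G_i=G_{ii}$ the $i$th {\em layer} of vertices and the elements of $G_{i-1,i}$ {\em edges}, so that $G_{ij}$ is the set of paths from layer $i$ to layer $j$. A path $\pi$ has a source $s\pi$ and a target $t\pi$.

At each vertex, the incoming edges and the outgoing edges are each given a linear order. Paths in $G_{ij}$ with a common target are then ordered lexicographically by the incoming orders, starting from the last edge. Paths with a common source are ordered by the outgoing orders, starting from the first edge. With these orders, each $\phi:[m]\to[n]$ gives a graph $\phi^*G$ with $(\phi^*G)_{ij}=G_{\phi i,\phi j}$. When $\phi$ is the inclusion of $[i;j]$ we write $G[i;j]$ for $\phi^*G$.

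A graph of height one is a span of finite sets whose legs have ordered fibres. These are the morphisms of the PROP for bialgebras \cite{Pir,Lack}, and a graph of height $n$ is a string of $n$ of them with all its composites, called a pseudo-cartesian diagram in (\cite{P} 2.3). Let $\Bialg_{S,n}$ be the groupoid of families $(G(U))_{U\subseteq S}$ of graphs of height $n$, with compatible inclusions exhibiting $G(U)$ as $\coprod_{s\in U}G(\{s\})$. A morphism $(f,\phi)$ of $\Finpt\times\Delta^\op$ sends $G$ to $U\mapsto\phi^*G(f^{-1}U)$. This defines the symmetric monoidal $(\infty,2)$-category $\Bialg$.

The PROP $\Alg\subset\Bialg$ for algebras consists of the graphs in which each vertex outside the last layer has exactly one outgoing edge. Dually, in $\Coalg\subset\Bialg$ each vertex outside the first layer has exactly one incoming edge.

\begin{defn}[\cite{P} 2.3]
A {\em lax bialgebra} in $\Bispan$ is a symmetric monoidal lax functor $\Bialg\rightsquigarrow\Bispan$ whose restrictions to $\Alg$ and $\Coalg$ are symmetric monoidal functors.
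\end{defn}

Finally, let $\Gr$ be the category of graphs of all heights. A morphism $H\to G$ is a map $\phi$ in $\Delta$ with an isomorphism from $H$ onto a union of connected components of $\phi^*G$.

\section{Double \texorpdfstring{$2$}{2}-Segal objects define local functors}\label{Sec:B}

For a functor $B:\Gr^\op\to\cC$, a graph $G$ of height $n$ and $j\in[n]$, put
\[
 B^\cut_j(G)=B(G[0;j])\times_{B(G[j;j])}B(G[j;n]).
\]

\begin{defn}\label{Defn:Local}
The functor $B$ is {\em local} if it takes finite disjoint unions to products and if, for every $G$ of height $n$, every active $\phi:[m]\to[n]$ and every $k\in[m]$, the following square is a pullback:
\begin{equation}\label{Eq:Local}
 \vcenter{\xymatrix@R=1.2pc{B(G)\ar[r]\ar[d] & B^\cut_{\phi k}(G)\ar[d]\\ B(\phi^*G)\ar[r] & B^\cut_k(\phi^*G).}}
\end{equation}
\end{defn}

In this section we build a local functor from a double $2$-Segal object.

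\subsection{Review of the \texorpdfstring{$2$}{2}-Segal condition}

A simplicial object of $\cC$ is {\em $2$-Segal} if it takes pushouts of active maps along inert maps to pullbacks (\cite{GKT} 3). A bisimplicial object $\cX$ is {\em double $2$-Segal} if $\cX(A,-)$ and $\cX(-,A)$ are $2$-Segal for all $A\in\Delta$. We fix such an $\cX$ and write $\cX_{p,q}=\cX([p],[q])$.

\begin{lem}\label{Lem:Wedge}
If $\cY$ is $2$-Segal and $A'_r\to A_r$, $1\leq r\leq l$, are active, then the following is a pullback:
\[
 \xymatrix@R=1.2pc{\cY(\bigvee_r A_r)\ar[r]\ar[d] & \prod_r\cY(A_r)\ar[d]\\ \cY(\bigvee_r A'_r)\ar[r] & \prod_r\cY(A'_r).}
\]
\end{lem}
\begin{proof}
The case $l=0$ is trivial. Otherwise, by pasting, we may assume that all the maps except one, $A'_i\to A_i$, are identities. Then $\bigvee_r A_r$ is the pushout of this map along the inert map $A'_i\to\bigvee_r A'_r$. So both vertical maps are base changes of $\cY(A_i)\to\cY(A'_i)$, and the pasting law applies.
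\end{proof}

\subsection{The object of labellings of a graph}

Let $v$ be a vertex of a graph $G$ of height $n$. Write $\In(v)$ for the ordered set of paths from layer $0$ to $v$, and $\Out(v)$ for the ordered set of paths from $v$ to layer $n$. Let $Lv$ and $Rv$ be their sets of initial segments, ordered by inclusion, so that
\[
 Lv\cong[\,|\In(v)|\,],\qquad Rv\cong[\,|\Out(v)|\,].
\]
In particular $Lv=[1]$ in the first layer and $Rv=[1]$ in the last. A path $\pi$ from $u\in G_i$ to $v$ induces an inert map
\begin{equation}\label{Eq:L}
 Lu\to Lv,\qquad c\mapsto\{\rho\in\In(v)\mid \rho_{\geq i}<\pi,\ \text{ or }\ \rho_{\geq i}=\pi\text{ and }\rho_{\leq i}\in c\},
\end{equation}
where $\rho_{\leq i}$ and $\rho_{\geq i}$ are the parts of $\rho$ before and after layer $i$. Symmetrically, it induces an inert map $Rv\to Ru$. Since the orders are lexicographic, these maps respect concatenation of paths, and
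\begin{equation}\label{Eq:Wedge}
 Lv=\bigvee_{ty=v}L(sy)\quad(v\notin G_0),\qquad Rv=\bigvee_{sy=v}R(ty)\quad(v\notin G_n),
\end{equation}
where $y$ runs over edges.

Order the set of all paths $P(G)=\coprod_{i\leq j}G_{ij}$ by putting each path below its subpaths. Then $\pi\mapsto(L(s\pi),R(t\pi))$ is a functor $P(G)\to\Delta\times\Delta$, and we define
\begin{equation}\label{Eq:B}
 B(G)=\lim_{\pi\in P(G)^\op}\cX\big(L(s\pi),R(t\pi)\big).
\end{equation}

A morphism $H\to G$ over $\phi$ gives a monotone map $P(H)\to P(G)$. For a vertex $v$ of $H$, the truncation $\rho\mapsto\rho_{\geq\phi 0}$ is a monotone map $\In_G(v)\to\In_H(v)$, and taking preimages gives an active map $L_Hv\to L_Gv$. These maps respect composition in $\Gr$. They commute with those of Eq.~\ref{Eq:L}, because truncation does not affect $\rho_{\geq i}$ for $i\geq\phi 0$. The same holds for $R$. By (L1), Eq.~\ref{Eq:B} therefore defines a functor $B:\Gr^\op\to\cC$.

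The limit can be computed from vertices and edges alone. Indeed, those lying on a given path form a zigzag, which is weakly contractible, so vertices and edges are cofinal in $P(G)$ (\cite{HTT} 4.1.3.1). Thus
\begin{equation}\label{Eq:Zigzag}
 B(G)\simeq Z_0\times_{W_1}Z_1\times_{W_2}\cdots\times_{W_n}Z_n,
\end{equation}
where
\[
 Z_k=\prod_{v\in G_k}\cX(Lv,Rv),\qquad W_k=\prod_{y\in G_{k-1,k}}\cX\big(L(sy),R(ty)\big).
\]

\begin{exam}\label{Ex:Basic}
The $n$-fold product is the graph of height one with $n$ vertices each joined to a single vertex. Here $Z_0=W_1=\cX_{1,1}^n$, so $B(G)\simeq Z_1=\cX_{n,1}$. The reversed graph gives $\cX_{1,n}$. The binary product followed by the binary coproduct is a graph with layers of sizes $2,1,2$. For it $Z_0=W_1=\cX_{1,2}^2$ and $Z_2=W_2=\cX_{2,1}^2$, so $B(G)\simeq Z_1=\cX_{2,2}$.
\end{exam}

\subsection{Cutting a graph along a layer}

By (L1), the projection $B(G)\to Z_j$ is natural for morphisms of graphs with a chosen layer. Applied to $G$, $G[0;j]$, $G[j;n]$ and $G[j;j]$, it gives the following square, natural in the pair $(G,j)$.

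\begin{lem}\label{Lem:Cut}
For every graph $G$ of height $n$ and every $j\in[n]$, this square is a pullback:
\[
 \xymatrix@R=1.2pc{B(G)\ar[r]\ar[d] & \prod_{v\in G_j}\cX(Lv,Rv)\ar[d]\\
 B^\cut_j(G)\ar[r] & \prod_{v\in G_j}\big(\cX(Lv,[1])\times_{\cX_{1,1}}\cX([1],Rv)\big).}
\]
\end{lem}
\begin{proof}
Mark with a prime everything attached to $G[0;j]$, and note that $L'=L$. Let $1\leq k\leq j$ and $v\in G_{k-1}$. By Eq.~\ref{Eq:Wedge}, the map $R'v\to Rv$ is the wedge of the active maps $R'(ty)\to R(ty)$ over the edges $y$ leaving $v$. Applying Lemma~\ref{Lem:Wedge} to $\cX(Lv,-)$ and taking the product over $v$, we obtain a pullback
\[
 \xymatrix@R=1.2pc{Z_{k-1}\ar[r]\ar[d] & W_k\ar[d]\\ Z'_{k-1}\ar[r] & W'_k.}
\]
Regard $\mathbf Z_k=(Z_k\to Z'_k)$ and $\mathbf W_k=(W_k\to W'_k)$ as objects of $\Fun([1],\cC)$. Deleting factors one at a time from the left writes the projection
\[
 \mathbf Z_0\times_{\mathbf W_1}\cdots\times_{\mathbf W_j}\mathbf Z_j\to\mathbf Z_j
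\]
as a composite of base changes of the maps $\mathbf Z_{k-1}\to\mathbf W_k$. By (L3) it is a pullback square. It is the left-hand square below, where $v$ runs over $G_j$:
\[
 \xymatrix@R=1.2pc@C=1.2pc{
 Z_0\times_{W_1}\cdots\times_{W_j}Z_j\ar[r]\ar[d] & Z_j\ar[d] & Z_j\times_{W_{j+1}}\cdots\times_{W_n}Z_n\ar[r]\ar[d] & Z_j\ar[d]\\
 B(G[0;j])\ar[r] & \prod_v\cX(Lv,[1]) & B(G[j;n])\ar[r] & \prod_v\cX([1],Rv).}
\]
Reversing $G$ and exchanging the variables of $\cX$ shows that the right-hand square is a pullback too. Both map to the pullback square whose rows are the identities of $Z_j$ and of $B(G[j;j])=\prod_v\cX_{1,1}$. By Eq.~\ref{Eq:Zigzag}, their fibre product over it is the square in the statement.
\end{proof}

\begin{cor}\label{Cor:Local}
The functor $B$ of Eq.~\ref{Eq:B} is local.
\end{cor}
\begin{proof}
It takes disjoint unions to products because $P$ preserves disjoint unions and $Lv$, $Rv$ depend only on the component of $v$. Now let $\phi$ be active. The square of Lemma~\ref{Lem:Cut} for $(G,\phi k)$ maps to the one for $(\phi^*G,k)$. Since $\phi$ preserves the first and last layers, a vertex $v\in G_{\phi k}$ has the same $\In(v)$ and $\Out(v)$ in both graphs, so this map is an equivalence on the right-hand columns. By the pasting law the left-hand columns form a pullback, which is Eq.~\ref{Eq:Local}.
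\end{proof}

\section{Local functors define lax functors}\label{Sec:Lax}

In this section $B:\Gr^\op\to\cC$ is any local functor. We first allow several cuts at once, and then write down the lax functor.

\subsection{Graphs with joints}

Let $G$ have height $n$ and let $J\subseteq[n]$ be non-empty; we call its elements {\em joints}. Let $N_J$ be the poset, under inclusion, of those intervals $[i;j]\subseteq[\min J;\max J]$ with no joint strictly between $i$ and $j$. Put
\[
 B(G,J)=\lim_{[i;j]\in N_J^\op}B(G[i;j]).
\]
A {\em morphism} $(H,K)\to(G,J)$ is a morphism $H\to G$, over $\phi$ say, such that $[i;j]\mapsto[\phi i;\phi j]$ carries $N_K$ into $N_J$. By (L1), $B(G,J)$ is a contravariant functor of the pair $(G,J)$. There are natural equivalences
\begin{equation}\label{Eq:Joints}
 B(G,\{i,j\})\simeq B(G[i;j]),\qquad B(G,J)\simeq B(G,J_{\leq j})\times_{B(G,\{j\})}B(G,J_{\geq j})\quad(j\in J).
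\end{equation}
The first, where $i\leq j$, holds because $[i;j]$ is the greatest element of $N_{\{i,j\}}$. The second is (L2).

\begin{lem}\label{Lem:Joints}
Let $\phi:[m]\to[n]$ be any map, and let $K\subseteq K^+\subseteq[m]$ have the same least and greatest elements. Then the following is a pullback:
\[
 \xymatrix@R=1.2pc{B(G,\phi K)\ar[r]\ar[d] & B(G,\phi K^+)\ar[d]\\ B(\phi^*G,K)\ar[r] & B(\phi^*G,K^+).}
\]
\end{lem}
\begin{proof}
By pasting we may assume $K^+=K\cup\{k\}$, where $i<k<j$ for consecutive $i,j\in K$. Use Eq.~\ref{Eq:Joints} to split the bottom row at $i$ and $j$, and the top row at $\phi i$ and $\phi j$. The square becomes an iterated fibre product of squares. The middle one is Eq.~\ref{Eq:Local} for the active map $[i;j]\to[\phi i;\phi j]$, and in all the others the horizontal maps are identities. Now apply (L3).
\end{proof}

\subsection{Construction of the lax functor}

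Let $G$ have height $n$ and let $\alpha:[1]\to[n]$ be the active map, so that $\alpha^*G$ is the composite of the string $G$. The {\em comparison span} of $G$ is
\begin{equation}\label{Eq:Comparison}
 B(G[0;1])\times_{B(G[1;1])}\cdots\times_{B(G[n-1;n-1])}B(G[n-1;n])\longleftarrow B(G)\longrightarrow B(\alpha^*G).
\end{equation}
Its left end is $B(G,[n])$, which is $B(G)$ if $n=0$.

\begin{prop}\label{Prop:Lax}
A local functor $B$ determines a symmetric monoidal lax functor $\beta:\Bialg\rightsquigarrow\Bispan$. It sends a graph $G$ of height one to the span $B(G[0;0])\leftarrow B(G)\to B(G[1;1])$, and its structure $2$-morphisms are the comparison spans. If both legs of the comparison span are equivalences for every graph in $\Alg$, then $\beta$ restricts to a symmetric monoidal functor on $\Alg$. The same holds for $\Coalg$.
\end{prop}
\begin{proof}
The unstraightening $E=\Un(\Bialg)$ is an ordinary Grothendieck construction. Its objects are triples $x=(S_x,[n_x],G_x)$ with $G_x\in\Bialg_{S_x,n_x}$. A morphism $x\to y$ consists of a pointed map $f:(S_x)_*\to(S_y)_*$, a map $\phi_{xy}:[n_y]\to[n_x]$, and isomorphisms $G_y(U)\cong\phi_{xy}^*G_x(f^{-1}U)$ natural in $U$.

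\smallskip\noindent{\em The formula.} Fix $e\in E$. For $x\in E_{/e}$, write $a_x\in[n_x]$ for the image of $a\in[n_e]$, and $G_x^U$ for the value of $G_x$ on the preimage of $U\subseteq S_e$. Define
\begin{equation}\label{Eq:Tau}
\begin{aligned}
 \tau_e:\Pi(S_e)^\op\times\Sigma^{n_e}\times\Tw(E_{/e})&\longrightarrow\cC,\\
 (U,\,[a;b],\,x\to y)&\longmapsto B\big(G_x^U,\ \phi_{xy}([a_y;b_y])\big).
\end{aligned}
\end{equation}
In words, $x$ supplies the graph and $y$ supplies the joints.

A morphism from $(U,[a;b],x\to y)$ to $(U',[a';b'],x'\to y')$ gives a morphism $G_{x'}^{U'}\to G_x^U$ of $\Gr$. We check that it respects joints. Call an interval {\em short} if it has length at most one. For the joints $J$ in Eq.~\ref{Eq:Tau}, $N_J$ consists of the subintervals of the $[\phi_{xy}c;\phi_{xy}d]$ with $[c;d]\subseteq[a_y;b_y]$ short. Every short interval in $[a'_{y'};b'_{y'}]$ lies in $[\phi_{y'y}c;\phi_{y'y}d]$ for some such $[c;d]$, which gives the required condition. So $\tau_e$ is an ordinary functor to the opposite of the category of graphs with joints, followed by the fixed functor $B(-,-)$.

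\smallskip\noindent{\em The limit conditions.} We claim that restricting $\tau_e$ along a chain $[k]\to E_{/e}$ gives a $k$-simplex of $\Sp_{S_e,n_e}$. It is vertically constant, since its value at $[a;a]$ is $B$ of the graph $G_x^U[a_x;a_x]\cong G_e^U[a;a]$. The condition of Eq.~\ref{Eq:Cart} holds in the first variable because $B$ takes disjoint unions to products and limits commute. It holds in the second by Eq.~\ref{Eq:Joints}. In the third it asks, for $x\to y\to z$ in $E_{/e}$, that
\[
 \tau_e(x\to z)\to\tau_e(x\to y)\times_{\tau_e(y\to y)}\tau_e(y\to z)
\]
be an equivalence. This is Lemma~\ref{Lem:Joints} with $G=G_x^U$, $\phi=\phi_{xy}$, $K=\phi_{yz}([a_z;b_z])$ and $K^+=[a_y;b_y]$.

We thus have simplicial maps $\beta_e:E_{/e}\to\Sp_{S_e,n_e}$. They are strictly natural: for $e\to e'$ over $(f,\phi)$, Eq.~\ref{Eq:Tau} gives an equality of functors
\[
 \tau_{e'}(U,[a;b],x\to y)=\tau_e(f^{-1}U,[\phi a;\phi b],x\to y).
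\]
By Eq.~\ref{Eq:Family} they define a map $\beta:E\to\Un(\Bispan)$ over $\Finpt\times\Delta^\op$. Setting $x=y=e$ gives the stated values on graphs of height one.

\smallskip\noindent{\em Cocartesian edges.} The image of $x\to e$ is cocartesian if both legs of
\[
 \tau_e(x\to x)\longleftarrow\tau_e(x\to e)\longrightarrow\tau_e(e\to e)
\]
are equivalences. By vertical constancy and Eq.~\ref{Eq:Cart}, it is enough to check this at each $(U,[a;a+1])$. There it is the comparison span of the graph $G_x^U[a_x;(a+1)_x]$. If $\phi_{xe}$ is inert, this graph has height one and both legs are equivalences, so $\beta$ is a symmetric monoidal lax functor. If $x$ belongs to $\Alg$ or $\Coalg$ then so does this graph, which proves the last assertion.
\end{proof}

\section{The Hall bialgebra of a double \texorpdfstring{$2$}{2}-Segal object}\label{Sec:End}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
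By Corollary~\ref{Cor:Local} and Proposition~\ref{Prop:Lax}, the functor $B$ of Eq.~\ref{Eq:B} determines a symmetric monoidal lax functor $\beta:\Bialg\rightsquigarrow\Bispan$. It is canonical, as the only choices made are those of the Kan extensions in (L1). It sends the one-point set to $\cX_{1,1}$. By Example~\ref{Ex:Basic} and Eq.~\ref{Eq:Zigzag}, its products and coproducts are as stated, and the comparison span of the graph with layers of sizes $2,1,2$ is Eq.~\ref{Eq:Green}.

It remains to show that both legs of Eq.~\ref{Eq:Comparison} are equivalences when $G$ is in $\Alg$; the case of $\Coalg$ is symmetric. For such a graph $Rv=[1]$ at every vertex. The right-hand map in Lemma~\ref{Lem:Cut} is then an equivalence, and hence so is $B(G)\to B_j^\cut(G)$ for every $j$. The two pieces are again in $\Alg$, so the left leg is an equivalence by induction on the height.

For the right leg, the source maps $G_{k-1,k}\to G_{k-1}$ are bijections, so each $Z_{k-1}\to W_k$ is an equivalence. By Eq.~\ref{Eq:Zigzag}, so is the projection $B(G)\to Z_n=\prod_{v\in G_n}\cX(Lv,[1])$. The same applies to $\alpha^*G$, which has the same last layer and the same $Lv$ on it. Hence $B(G)\to B(\alpha^*G)$ is an equivalence.
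\end{proof}

\begin{remark}\label{Rem:Needed}
In \cite{P} the spans and structure $2$-morphisms are first formed as colimits of the standard bisimplices $\Delta[p,q]$. Theorem 3 of that paper asserts that they define a lax functor into bispans in the opposite of the category of levelwise finite bisimplicial sets, with no $2$-Segal hypothesis. We have not reproved this intermediate statement, because those formulas fail the associativity axiom for a lax functor.

Let $f:\underline 2\to\underline 1$ be the product, $g:\underline 1\to\underline 2$ the coproduct, and $h=g\amalg\mathrm{id}:\underline 2\to\underline 3$. The axiom requires the two composite $2$-morphisms $\beta(h)\beta(g)\beta(f)\Rightarrow\beta(hgf)$ to be equivalent. On the route through $\beta(hg)\beta(f)$, the first step has an invertible right leg. The apex is therefore that of the second step, namely $\Delta[2,3]$. On the route through $\beta(h)\beta(gf)$, the apex is a colimit of bisimplices attached to the strings $(f,g)$ and $(gf,h)$. No vertex of these two graphs has both $|\In(v)|\geq2$ and $|\Out(v)|\geq3$, so only $\Delta[p,q]$ with $p\leq1$ or $q\leq2$ occur. Every $(2,3)$-simplex of such a colimit is degenerate in some direction, so it is not isomorphic to $\Delta[2,3]$.

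Thus the $2$-Segal condition is needed for the coherence of this structure as well as for (co)associativity. In our proof it enters through Lemma~\ref{Lem:Cut}.
\end{remark}

\end{document}
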